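\documentclass[a4paper, reqno, 10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
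\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\newcommand{\hdet}{\widehat{\det}{}}
\newcommand{\pu}{{\times\times}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\iso}{\overset{\sim}{\lra}}
\newcommand{\ul}[1]{\underline{#1}}

\title[Equivariant Line Bundles via Measures]{Equivariant Line Bundles on the Drinfeld Upper Half Plane via Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Linden's classification of equivariant line bundles on the Drinfeld upper half plane over an arbitrary non-archimedean local field $F$.
The bundles are constructed by multiplicative integration of linear forms over the primitive vectors of $\CO_F^2$.
In particular, the torsion bundle is given by a closed formula in terms of Haar measure modulo $q^2-1$.
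Completeness of the list follows from averaging over compact subgroups and from the cocycle relation for two diagonal matrices.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a non-archimedean local field $F$ of any characteristic, a completed algebraic closure $C$ of $F$, and a closed intermediate field $F\subset K\subset C$.
The group $G=\GL_2(F)$ acts by M\"obius transformations on the Drinfeld upper half plane
\[
\Omega=\BP^1_K\setminus\BP^1(F).
\]
We consider the chain of open subgroups
\[
G_0=\GL_2(\CO_F)\ \subset\ G^0\ \subset\ G^{(2)}\ \subset\ G,
\]
where $G^0$ and $G^{(2)}$ are defined by asking that the valuation of the determinant be zero, respectively even.

For $p$-adic $F$, Ardakov and Wadsley \cite{AW} classified the torsion $G^0$-equivariant line bundles with connection on $\Omega$, and Junger \cite{JunModp} treated equivariant line bundles on Deligne's formal model.
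Linden \cite{Lin} then computed the group $\Pic^H(\Omega)$ of continuously $H$-equivariant line bundles for each of the four groups $H$ above.
The purpose of this article is to give a simpler proof of that result.

The statement needs some notation.
Let $\pi$ be a uniformiser of $F$, and let $q$ and $p$ be the order and the characteristic of the residue field.
A superscript $\pu$ denotes principal units.
We factor $x\in F^\times$ as $x=\widehat{x}\,\widetilde{x}$ with $\widehat{x}^{\,q-1}=1$ and $\widetilde{x}\in\pi^\BZ\times\CO_F^\pu$, and write $\langle x\rangle$ for the component of $\widetilde{x}$ in $\CO_F^\pu$.
The twist of the structure sheaf by a continuous character $\chi$ is called $\CO_\chi$, and $\Hom$ always means continuous homomorphisms.

\begin{maintheorem}[{Linden \cite[Thm.\ A]{Lin}}]\label{thm:A}
There is a $G^{(2)}$-equivariant line bundle $\CL$ on $\Omega$ with $[\CL]^{\otimes q+1}=[\CO_{\hdet^{-1}}]$ for which the following maps are group isomorphisms:
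\begin{align*}
\textup{(i)}&&\BZ\oplus\Hom(F^\times,K^\times)&\lra\Pic^G(\Omega),\\
&&(n,\chi)&\longmapsto[\CO(n)\otimes\CO_{\chi\circ\det}],\\[4pt]
\textup{(ii)}&&\BZ\oplus\BZ/(q^2-1)\BZ\oplus\Hom(\pi^{2\BZ}\times\CO_F^\pu,K^\times)&\lra\Pic^{G^{(2)}}(\Omega),\\
&&(n,k,\chi)&\longmapsto[\CO(n)\otimes\CL^{\otimes k}\otimes\CO_{\chi\circ\widetilde{\det}}],\\[4pt]
\textup{(iii)}&&\BZ\oplus\BZ/(q^2-1)\BZ\oplus\Hom(\CO_F^\pu,\CO_K^\pu)&\lra\Pic^{G^0}(\Omega),\\
&&(n,k,\chi)&\longmapsto[\CO(n)\otimes\CL^{\otimes k}\otimes\CO_{\chi\circ\langle\det\rangle}],\\[4pt]
\textup{(iv)}&&\BZ_p\oplus\BZ/(q^2-1)\BZ\oplus\Hom(G_0,\CO_K^\pu)&\lra\Pic^{G_0}(\Omega),\\
&&(\lambda,k,\psi)&\longmapsto[\CL\otimes\CO(1)]^{\otimes\lambda}\otimes[\CL^{\otimes k}\otimes\CO_\psi].
\end{align*}
\end{maintheorem}

\begin{remarks}
(i) The group $\Pic^H(\Omega)=H^1(H,\CO^\times(\Omega))$ inherits a topology from the group of continuous cocycles.
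The power with exponent $\lambda\in\BZ_p$ is constructed directly in Section~\ref{sec:torsion}, and it is the unique continuous extension of the integral powers (Remark~\ref{rmk:unique}).

(ii) Linden also establishes these isomorphisms for condensed cohomology groups.
Appendix~\ref{app} deduces this refinement from our proof.
\end{remarks}

The proof in \cite{Lin} constructs the classes for $G_0$ on each member of an affinoid exhaustion, by taking roots and $p$-adic powers of principal units, and passes to the limit using acyclicity results.
A Mayer--Vietoris sequence and computations in the cohomology of the Iwahori subgroup then decide which classes extend to $G^0$.
A Hochschild--Serre sequence handles the two larger groups.

None of these steps is needed here, and we use no result of \cite{Lin}.
Besides the basic geometry of $\Omega$, we quote two classical theorems on which \cite{Lin} also relies: the vanishing of $\Pic(\Omega)$, and Van der Put's description of $\CO^\times(\Omega)/K^\times$.

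Several of our tools come from earlier work.
The translation into cocycles, the use of Van der Put's theorem and the evaluation at an unramified quadratic point are common to \cite{AW} and \cite{Lin}.
Invariant measures with torsion values are counted as in Proposition~\ref{prop:deg} in \cite[\S 2.1]{AW} and in \cite{BSSW}.
Our map $\Pi$ is the multiplicative Poisson transform on primitive vectors of Darmon--Dasgupta \cite{DD} and Darmon--Pozzi--Vonk \cite[\S 1]{DPV}.
The construction of $\CL$ is modelled on that of the Dedekind--Rademacher cocycle in \cite{DPV}, with Haar measure modulo $q^2-1$ in place of the Siegel distribution.
Reduction of Haar measure modulo an integer also appears in Hill's work on metaplectic covers \cite{Hill}.
Closely related, although not used below, are Junger's Kummer equation for the first Drinfeld covering \cite{JunEq} and Gehrmann's description of $\CO^\times(\Omega)$ as an extension of $G$-modules \cite{Geh}.

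\subsection*{Overview of the Proof}

Put $A=\CO^\times(\Omega)$ and $P=\BP^1(F)$, and let $Y$ be the set of primitive vectors in $\CO_F^2$.
Writing $M_0$ for measures of total mass zero, we place $A$ between two groups of measures:
\begin{equation}\tag{$\ast$}\label{eq:sandwich}
M_0(Y,\BZ)\overset{\Pi}{\lra}A\overset{\dv}{\lra}M_0(P,\BZ).
\end{equation}
The first map forms infinite products of linear forms.
The second is Van der Put's map, with kernel $K^\times$.
The composite is the push-forward of measures.

For $G_0$, a single averaging argument computes $H^1$ of both outer terms.
The answers are $\BZ_p\oplus\BZ/(q^2-1)\BZ$ and $\BZ_p\oplus\BZ/(q+1)\BZ$, and \eqref{eq:sandwich} induces the natural surjection between them.
Thus $\Pi$ produces every class up to a character, which leads to (iv) (Theorem~\ref{thm:G0}).

Scaling $F^2$ by $\pi$ multiplies volumes by $q^{-2}$.
Modulo $q^2-1$, Haar measure therefore descends to a $G^{(2)}$-invariant measure on $Y\cong(F^2\setminus\{0\})/\pi^\BZ$.
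From it we write down a cocycle for $\CL$ on the whole of $G^{(2)}$ (Proposition~\ref{prop:alpha}), so that nothing has to be glued.

Finally, let $c$ be a cocycle on $G^0$, $G^{(2)}$ or $G$.
Then $\dv c$ is the coboundary of a $\BQ$-valued measure $\mu$ (Proposition~\ref{prop:primitive}).
If the one number $\mu(\CO_F)$ is an integer, then $c$ comes from some $\CO(n)\otimes\CO_\chi$.
The cocycle relation for two diagonal matrices shows that $\mu(\CO_F)$ lies in $\frac1{q+1}\BZ$, and even in $\BZ$ for the group $G$ (Proposition~\ref{prop:tame}).
Since $\CL$ realises the value $\frac{-1}{q+1}$ modulo $\BZ$, this gives (i)--(iii).

\subsection*{Notation and Conventions}

We put $N=q^2-1$.
The letter $H$ always stands for one of $G_0$, $G^0$, $G^{(2)}$, $G$.
Characters and cocycles are continuous, and $H^1=Z^1/B^1$ is the group of cocycles modulo coboundaries.
In additive notation, cocycles satisfy $c(gh)=c(g)+g\,c(h)$, and the coboundary of $m$ is $\partial m\colon g\mapsto gm-m$.

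Matrices act on column vectors, and we use the coordinate $z=z_0/z_1$ on $\BP^1$.
Thus $P=F\cup\{\infty\}$ and $\Omega(C)=C\setminus F$.
The action on functions is $(gf)(z)=f(g^{-1}z)$.
For $a,b\in C^\times$ we write $a\sim b$ if $|a/b-1|<1$.
The group $C^\times/\CO_C^\pu$ of equivalence classes is discrete, and the roots of unity of order prime to $p$ embed into it.

\section{Measures on Primitive Vectors and on the Projective Line}

\subsection{Invariant Measures}

Let $Y=\CO_F^2\setminus\pi\CO_F^2$.
For $g\in G$ and $y\in Y$ write
\[
gy=\pi^{e(g,y)}\,(g*y)\qquad\text{with $e(g,y)\in\BZ$ and $g*y\in Y$.}
\]
Then $*$ is a continuous action of $G$ on $Y$, and the projection $Y\to P$, $y\mapsto[y]$, is equivariant.
The function $e$ is locally constant, vanishes for $g\in G_0$, and satisfies
\begin{equation}\label{eq:e}
e(gh,y)=e(g,h*y)+e(h,y).
\end{equation}

Let $X$ be $Y$ or $P$.
For $n\geq1$, let $X_n$ be the partition of $X$ into the fibres of reduction modulo $\pi^n$.
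The group $G_0$ permutes the members of $X_n$ transitively, and
\[
|Y_n|=q^{2n-2}N,\qquad |P_n|=q^{n-1}(q+1).
\]

\begin{definition}
For a discrete abelian group $R$, let $M(X,R)$ be the group of finitely additive $R$-valued functions on the compact open subsets of $X$.
It carries the topology of pointwise convergence and the action $(g\mu)(U)=\mu(g^{-1}U)$.
The subgroup of measures with $\mu(X)=0$ is denoted by $M_0(X,R)$.
We write $\delta_x$ for a Dirac measure, and $\bar\nu$ for the push-forward to $P$ of a measure $\nu$ on $Y$.
\end{definition}

A measure is the same as a compatible system of values on the partitions $X_n$.
This has three consequences.
First, $M_0(X,R)\to M_0(X,R')$ is onto whenever $R\to R'$ is, since one can lift level by level.
Second, the differences of Dirac measures generate a dense subgroup of $M_0(X,\BZ)$.
Third, the $G_0$-invariant elements of $M(X,\BQ)$ are the multiples of the uniform measure $u_X$, which gives mass $1/|X_n|$ to each member of $X_n$.
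In particular,
\begin{equation}\label{eq:noinv}
M_0(X,\BQ)^{G_0}=0.
\end{equation}

\begin{lemma}\label{lem:haar}
There is a $G^{(2)}$-invariant measure $\theta\in M_0(Y,\BZ/N\BZ)$ with $\theta(B)=1$ for all $n\geq 1$ and all $B\in Y_n$.
\end{lemma}
\begin{proof}
Normalise Haar measure on $F^2$ by $\vol(\CO_F^2)=1$, and let $\theta(U)$ be the image of $\vol(U)$ under the ring homomorphism $\BZ[1/q]\to\BZ/N\BZ$.
For $B\in Y_n$ we get $\theta(B)=q^{-2n}=1$, so $\theta(Y)=|Y_1|=0$.
Let $g\in G^{(2)}$.
If $e(g,\cdot)$ has the constant value $e$ on $U$, then $g*U=\pi^{-e}gU$, whose volume is an even power of $q$ times $\vol(U)$.
Hence $\theta(g*U)=\theta(U)$.
Every compact open subset of $Y$ is a finite disjoint union of such sets $U$.
\end{proof}

\begin{lemma}\label{lem:integral}
Let $\mu\in M(P,\BQ)$ be $G^0$-invariant modulo $\BZ$.
If $\mu(\CO_F)\in\BZ$, then $\mu\in M(P,\BZ)$.
\end{lemma}
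\begin{proof}
The disc $\pi^{2n}\CO_F=\diag(\pi^n,\pi^{-n})\,\CO_F$ is a member of $P_{2n}$.
So all members of $P_{2n}$ are $G^0$-translates of $\CO_F$, and they have integral measure.
\end{proof}

\subsection{Rational Primitives of Cocycles}

\begin{lemma}\label{lem:average}
Let $\Gamma\subset G$ be a compact subgroup.
Every cocycle $c\colon\Gamma\to M_0(X,\BZ)$ is of the form $\partial\mu$ with $\mu\in M_0(X,\BQ)$.
\end{lemma}
\begin{proof}
Put $\mu(U)=-\int_\Gamma c(h)(U)\,dh$, using the Haar measure of volume $1$.
The integrand is locally constant, so $\mu(U)$ is rational.
Integrating $c(gh)=c(g)+g\,c(h)$ over $h$ gives $-\mu=c(g)-g\mu$.
\end{proof}

\begin{proposition}\label{prop:deg}
There are isomorphisms
\begin{align*}
\deg_Y\colon H^1(G_0,M_0(Y,\BZ))&\iso\BZ_p\oplus\BZ/N\BZ,\\
\deg_P\colon H^1(G_0,M_0(P,\BZ))&\iso\BZ_p\oplus\BZ/(q+1)\BZ
\end{align*}
under which push-forward becomes the natural surjection.
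If the target of $\deg_X$ is written as $\varprojlim_n\BZ/|X_n|\BZ$, then the degree $(d_n)_n$ of a cocycle $\partial\mu$ with $\mu\in M_0(X,\BQ)$ is determined by
\begin{equation}\label{eq:deg}
\mu(B)\equiv-\frac{d_n}{|X_n|}\pmod\BZ\qquad\text{for $B\in X_n$.}
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:average} and \eqref{eq:noinv}, each cocycle is $\partial\mu$ for a unique $\mu\in M_0(X,\BQ)$.
The measures that occur are exactly those which are invariant modulo $\BZ$, and the coboundaries correspond to the integral ones.
As measures can be lifted from $\BQ/\BZ$ to $\BQ$, we obtain
\[
H^1(G_0,M_0(X,\BZ))\cong M_0(X,\BQ/\BZ)^{G_0}.
\]
An element of the right hand side has the same value on all members of $X_n$.
Total mass zero says that this value is $-d_n/|X_n|$ for some $d_n\in\BZ/|X_n|\BZ$, and additivity says that $d_{n+1}$ reduces to $d_n$.
This gives the two isomorphisms.
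The preimage of a member of $P_n$ consists of $|Y_n|/|P_n|$ members of $Y_n$, which proves the statement about push-forward.
\end{proof}

For the larger groups a primitive still exists on $P$, provided that we allow it to have non-zero total mass.

\begin{proposition}\label{prop:primitive}
Suppose that $H\supset G^0$.
Every cocycle $c\colon H\to M_0(P,\BZ)$ is of the form $\partial\mu$ with $\mu\in M(P,\BQ)$.
\end{proposition}
\begin{proof}
Let $s=\left(\begin{smallmatrix}0&1\\ \pi&0\end{smallmatrix}\right)$, $w=\left(\begin{smallmatrix}0&1\\ 1&0\end{smallmatrix}\right)$ and $G_1=sG_0s^{-1}$.
The group generated by $G_0$ and $G_1$ contains $sws^{-1}w=\diag(\pi^{-1},\pi)$, so it is $G^0$ by the elementary divisor theorem.

The matrix $s$ exchanges $\CO_F$ with its complement in $P$.
The group $G_0\cap G_1$ contains the translations by elements of $\CO_F$ and their conjugates by $s$.
A $\BQ$-valued measure invariant under $G_0\cap G_1$ is therefore determined by its values on $\CO_F$ and $s\CO_F$.
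For $u_P$ and $su_P$ these pairs of values are $\frac1{q+1}(q,1)$ and $\frac1{q+1}(1,q)$.
Hence $u_P$ and $su_P$ form a basis of $M(P,\BQ)^{G_0\cap G_1}$.
A $G^0$-invariant measure is a multiple of each of them, so $M(P,\BQ)^{G^0}=0$.

By Lemma~\ref{lem:average}, we have $c=\partial\mu_i$ on $G_i$ for $i=0,1$.
The difference $\mu_0-\mu_1$ is invariant under $G_0\cap G_1$, so there are $b_0,b_1\in\BQ$ with
\[
\mu:=\mu_0+b_0\,u_P=\mu_1+b_1\,su_P.
\]
The cocycle $c'=c-\partial\mu$ vanishes on $G_0$ and $G_1$, hence on the normal subgroup $G^0$ of $H$.
For $g\in G^0$ and $h\in H$ it follows that $g\,c'(h)=c'(gh)=c'(h\cdot h^{-1}gh)=c'(h)$.
Thus $c'(h)\in M(P,\BQ)^{G^0}=0$.
\end{proof}

\section{Invertible Functions}

\subsection{Line Bundles and Cocycles}

For $y=(y_0,y_1)\in F^2$ let $\ell_y=y_1z_0-y_0z_1$.
We make $\CO(1)$ equivariant by $g\ell_y=\ell_{gy}$.
This is precomposition with $\det(g)g^{-1}$, which is the convention of \cite{Lin}.
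The sets
\[
\Omega_n=\big\{[z_0:z_1]\ :\ |\ell_y(z_0,z_1)|\geq|\pi|^n\max(|z_0|,|z_1|)\ \text{for all $y\in Y$}\big\}
\]
form an increasing admissible covering of $\Omega$ by $G_0$-stable affinoids \cite[\S 1]{SS}.
The group $A=\CO^\times(\Omega)$ is complete for the topology of uniform convergence on the $\Omega_n$.

An \emph{$H$-equivariant line bundle} is an invertible sheaf $\CM$ with an $H$-linearisation such that, for every affinoid subdomain $U$ with stabiliser $H_U$, the map from $H_U$ to the bounded operators on $\CM(U)$ is continuous for the operator norm \cite[\S 3.2]{AW}.
The structure sheaf has this property (see \cite[\S 3.1]{Ard} and \cite[Lemma 3.2.4]{AW}).
In particular, $A$ is a topological $G$-module.

\begin{lemma}\label{lem:pic}
There is a natural isomorphism $\Pic^H(\Omega)\cong H^1(H,A)$.
It sends $[\CO_\chi]$ to the class of $\chi$, and $[\CO(1)]$ to the class of $j(g)=\ell_{gy_*}/\ell_{y_*}$, where $y_*=(1,0)$.
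\end{lemma}
\begin{proof}
This is the usual dictionary, cf.\ \cite[Lemma 3.3.1]{AW}.
Every line bundle on $\Omega$ has a global generator $v$ \cite[Thm.\ 2.7.6]{FvdP}.
Through $gv=c(g)v$, linearisations correspond to maps $c\colon H\to A$ satisfying the cocycle identity.
Changing $v$ changes $c$ by a coboundary, and tensor products correspond to products.

On $\CO(U)v$, an element $g\in H_U$ acts by its action on $\CO(U)$ followed by multiplication by $c(g)$.
So the linearisation is continuous if and only if all maps $H_U\to\CO^\times(U)$, $g\mapsto c(g)|_U$, are continuous.
This holds if $c$ is continuous.
Conversely, taking $U=\Omega_n$ shows that $c$ is continuous on the open subgroup $G_0$, and then everywhere by the cocycle identity.
\end{proof}

\subsection{Van der Put's Theorem}

Let $f\in A$, and let $B=x+\pi^n\CO_F$ be a disc, with $x\in F$ and $n\in\BZ$.
The annulus $|\pi|^n<|z-x|<|\pi|^{n-1}$ lies in $\Omega$.
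As $f$ is invertible there, there is a unique integer $m$ such that $|f(z)|/|z-x|^m$ is constant on the annulus.
We put $(\dv f)(B)=m$.

\begin{theorem}[{Van der Put, \cite[Thm.\ 2.1]{vdP}, \cite[Thm.\ 2.7.11]{FvdP}}]\label{thm:vdp}
These integers are the values of a unique measure $\dv f\in M_0(P,\BZ)$.
The map $\dv\colon A\to M_0(P,\BZ)$ is a surjective $G$-equivariant homomorphism with kernel $K^\times$.
\end{theorem}

The map $\dv$ is continuous, because $(\dv f)(B)$ can be read off from the absolute values of $f$ at two points.
Directly from the definition, $\dv(\ell_y/\ell_{y'})=\delta_{[y]}-\delta_{[y']}$.
In particular $\dv j=\partial\delta_\infty$.

\begin{corollary}\label{cor:vdp}
\begin{enumerate}
\item The map $\Hom(H,K^\times)\to H^1(H,A)$ is injective.
\item Let $c\in Z^1(H,A)$, and suppose that $\dv c=\partial\mu$ with $\mu\in M(P,\BZ)$.
Then $[c]=[j]^{\mu(P)}\chi$ for some $\chi\in\Hom(H,K^\times)$.
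\end{enumerate}
\end{corollary}
\begin{proof}
If a character equals $\partial f$, then $\dv f$ is $G_0$-invariant and so vanishes by \eqref{eq:noinv}.
Thus $f$ is constant, which proves (i).
For (ii), put $n=\mu(P)$ and choose $f\in A$ with $\dv f=\mu-n\delta_\infty$.
The cocycle $c\,j^{-n}(\partial f)^{-1}$ takes values in $K^\times$, so it is a character.
\end{proof}

\subsection{Products of Linear Forms}

\begin{proposition}[{cf.\ \cite[\S 1.4]{DPV}}]\label{prop:Pi}
There is a continuous homomorphism $\Pi\colon M_0(Y,\BZ)\to A$, given by
\[
\Pi(\nu)=\lim_{m\to\infty}\prod_{B\in Y_m}\ell_{y_B}^{\,\nu(B)}
\]
for any choice of points $y_B\in B$.
It satisfies $\Pi(\delta_y-\delta_{y'})=\ell_y/\ell_{y'}$ and $\dv\Pi(\nu)=\bar\nu$, and
\begin{equation}\label{eq:equiv}
g\,\Pi(\nu)=\pi^{\int_Ye(g,y)\,d\nu(y)}\;\Pi(g\nu)\qquad\text{for all $g\in G$.}
\end{equation}
In particular, $\Pi$ is $G_0$-equivariant.
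\end{proposition}
\begin{proof}
The finite products are homogeneous of degree zero, so they lie in $A$.
For $m>n$ let $A_{n,m}$ be the group of those $f\in A$ with $|f-1|\leq|\pi|^{m-n}$ on $\Omega_n$.
These open subgroups form a basis of neighbourhoods of $1$.
If $y,y'\in Y$ are congruent modulo $\pi^m$, then $\ell_{y'}/\ell_y=1+\ell_{y'-y}/\ell_y$ lies in $A_{n,m}$.
So all the products of level at least $m$, for all choices of points, agree modulo $A_{n,m}$.
Hence the limit exists, is independent of the choices, and defines a homomorphism.
It lies in $A_{n,m}$ when $\nu$ vanishes on the members of $Y_m$, so $\Pi$ is continuous.

The stated formulas are clear for $\nu=\delta_y-\delta_{y'}$, and they follow for all $\nu$ by density and continuity.
\end{proof}

\begin{corollary}\label{cor:eval}
Let $z,z'\in\Omega(C)$, and define $\phi\colon P\to C^\times$ by $\phi(x)=\frac{z'-x}{z-x}$ and $\phi(\infty)=1$.
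Suppose that $P$ is partitioned into compact open sets $U_i$ such that $\phi\sim\phi_i$ on $U_i$ for constants $\phi_i\in C^\times$.
Then
\[
\frac{f(z')}{f(z)}\sim\prod_i\phi_i^{\,(\dv f)(U_i)}\qquad\text{for all $f\in A$.}
\]
\end{corollary}
\begin{proof}
The projection $Y\to P$ has a continuous section, so $\dv f=\bar\nu$ for some $\nu\in M_0(Y,\BZ)$.
By Theorem~\ref{thm:vdp} we may assume that $f=\Pi(\nu)$.
As functions of $\nu$, both sides are continuous homomorphisms to $C^\times/\CO_C^\pu$.
They agree on $\delta_y-\delta_{y'}$ because $\ell_y(z',1)/\ell_y(z,1)=\phi([y])$.
\end{proof}

\section{Classes for the Maximal Compact Subgroup}

In this section we compute $H^1(G_0,A)$ from \eqref{eq:sandwich}.
Consider the homomorphisms
\[
\BZ_p\oplus\BZ/N\BZ\overset{\Phi}{\lra}H^1(G_0,A)\overset{D}{\lra}\BZ_p\oplus\BZ/(q+1)\BZ
\]
given by $\Phi=\Pi_*\circ\deg_Y^{-1}$ and $D=\deg_P\circ\dv_*$.
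By Propositions~\ref{prop:deg} and~\ref{prop:Pi}, the composite $D\Phi$ is the natural surjection.
Its kernel is cyclic of order $q-1$, generated by $(0,q+1)$.
By Corollary~\ref{cor:vdp}, the kernel of $D$ is $\Hom(G_0,K^\times)$.
On $G_0$ we have $j=\Pi\circ\partial(\delta_{y_*}-u_Y)$, so \eqref{eq:deg} gives
\begin{equation}\label{eq:j}
[j]|_{G_0}=\Phi(1,1).
\end{equation}
It remains to see how the image of $\Phi$ meets the characters.

\begin{lemma}[{cf.\ \cite[Lemma 2.2.3]{AW}}]\label{lem:char}
Every $K^\times$-valued character of a pro-$p$ group takes values in $\CO_K^\pu$.
The group $\Hom(G_0,K^\times)$ is the direct sum of $\Hom(G_0,\CO_K^\pu)$ and the cyclic group of order $q-1$ generated by $\hdet$.
\end{lemma}
\begin{proof}
A character of a compact group takes values in $\CO_K^\times$.
Its reduction to the residue field has finite image, of order prime to $p$.
This proves the first claim.
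The group $G_0$ is generated by the matrices $\diag(\zeta,1)$ with $\zeta^{q-1}=1$ together with three pro-$p$ subgroups: the upper and lower unipotent subgroups and $\diag(\CO_F^\pu,1)$.
Hence every character of $G_0$ has the same reduction as exactly one of the $q-1$ powers of $\hdet$.
\end{proof}

\begin{lemma}\label{lem:det}
We have $\Phi(0,q+1)=\hdet$.
\end{lemma}
\begin{proof}
This class lies in the kernel of $D$ and is killed by $q-1$.
By Lemma~\ref{lem:char} it equals $\hdet^l$ for some $l$.
Following \cite{AW}, we find $l$ by evaluating at a fixed point.

Let $\xi\in C$ be a root of unity of order $N$, so that $L=F(\xi)$ is the unramified quadratic extension of $F$.
The map $y\mapsto\ell_y(\xi,1)$ is an $\CO_F$-linear bijection $\CO_F^2\to\CO_L$ which takes $Y$ to $\CO_L^\times$.
Let $\tau\in G_0$ correspond to multiplication by $\xi$.
Then $\det\tau=\xi^{q+1}$ and $\ell_{\tau y}(\xi,1)=\xi\,\ell_y(\xi,1)$.
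Thus $\tau$ does not change the value at $\xi$ of any quotient $\ell_y/\ell_{y'}$, such as the coordinate $z$.
So $\tau$ fixes $\xi\in\Omega(C)$, and $c(\tau)(\xi)$ depends only on the class of a cocycle $c$.
For $\hdet^l$ this value is $\xi^{(q+1)l}$.

Now represent $\Phi(0,q+1)$ by $\Pi\circ\partial\mu$ with $\mu\in M_0(Y,\BQ)$.
By \eqref{eq:deg}, the numbers $n_B=\mu(B)+\frac{q+1}{N}$, for $B\in Y_1$, are integers with sum $q+1$.
The class $\omega_B$ of $\ell_y(\xi,1)$ modulo principal units is the same for all $y\in B$, and $\omega_{\tau B}=\xi\omega_B$.
Therefore
\[
\Pi(\tau\mu-\mu)(\xi)\sim\prod_{B\in Y_1}\omega_B^{\,n_{\tau^{-1}B}-n_B}=\prod_{B\in Y_1}(\omega_{\tau B}/\omega_B)^{n_B}\sim\xi^{q+1}.
\]
It follows that $l\equiv1\pmod{q-1}$.
\end{proof}

\begin{theorem}\label{thm:G0}
The following map is an isomorphism:
\[
(\BZ_p\oplus\BZ/N\BZ)\oplus\Hom(G_0,\CO_K^\pu)\lra H^1(G_0,A),\qquad(x,\psi)\longmapsto\Phi(x)\,\psi.
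\]
\end{theorem}
\begin{proof}
Since $D\Phi$ is onto, every class is the product of some $\Phi(x)$ and a character.
Lemmas~\ref{lem:char} and~\ref{lem:det} now give surjectivity.
If $\Phi(x)\psi=1$, then $D\Phi(x)=0$, so $x=l\cdot(0,q+1)$ for some integer $l$.
Then $\hdet^l\psi=1$, which forces $\psi=1$ and $(q-1)\mid l$.
Hence $x=0$.
\end{proof}

\section{Classes for the Non-Compact Groups}

We shall use that $\SL_2(F)$ is perfect.
Since $G^{(2)}$ is generated by $\SL_2(F)$, $G_0$ and the scalar matrix $\pi$, a homomorphism from $G^{(2)}$ to an abelian group is determined by its values on $G_0$ and on $\pi$.

\subsection{The Torsion Class}\label{sec:torsion}

Lift the measure $\theta$ of Lemma~\ref{lem:haar} to $\vartheta\in M_0(Y,\BZ)$, and put
\[
\varepsilon(g)=\int_Ye(g,y)\,d\vartheta(y)\in\BZ\qquad\text{for $g\in G^{(2)}$.}
\]
As $\theta$ is invariant, $g\vartheta-\vartheta$ is divisible by $N$.
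Together with \eqref{eq:e}, this shows that $\varepsilon$ is a homomorphism modulo $N$.
It vanishes on $G_0$, and $\varepsilon(\pi)=\vartheta(Y)=0$.
So $\varepsilon(g)$ is divisible by $N$ too, and we can define
\begin{equation}\label{eq:alpha}
\alpha(g)=\pi^{\varepsilon(g)/N}\;\Pi\Big(\frac{g\vartheta-\vartheta}{N}\Big)\in A\qquad\text{for $g\in G^{(2)}$.}
\end{equation}

\begin{proposition}\label{prop:alpha}
The map $\alpha$ is a cocycle on $G^{(2)}$ with the following properties.
\begin{enumerate}
\item $[\alpha]|_{G_0}=\Phi(0,-1)$.
\item $\dv\alpha=\partial\mu_\alpha$ for a measure $\mu_\alpha\in M_0(P,\BQ)$ with $\mu_\alpha(\CO_F)\equiv\frac{-1}{q+1}\pmod\BZ$.
\item $[\alpha]^{q+1}=\hdet^{-1}$ in $H^1(G^{(2)},A)$. In particular $[\alpha]^N=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:equiv}, the map $\alpha$ satisfies the cocycle identity modulo $\pi^\BZ$, and $\alpha^N$ is the coboundary of $\Pi(\vartheta)$.
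Thus $\alpha(g)\cdot g\alpha(h)\cdot\alpha(gh)^{-1}$ is a power of $\pi$ whose $N$-th power is $1$, so it equals $1$.
On $G_0$ we have $\alpha=\Pi\circ\partial(\vartheta/N)$.
Hence $\alpha$ is continuous on $G_0$, and therefore on $G^{(2)}$.

(i) The measure $\vartheta/N$ is congruent to $1/N$ on each member of $Y_n$.
So \eqref{eq:deg} gives $d_n=-q^{2n-2}$, which is $0$ modulo $q^{2n-2}$ and $-1$ modulo $N$.

(ii) Take $\mu_\alpha=\bar\vartheta/N$.
The preimage of $\CO_F$ in $Y$ is $\CO_F\times\CO_F^\times$, which consists of $q(q-1)$ members of $Y_1$.
Hence $\mu_\alpha(\CO_F)\equiv q(q-1)/N\equiv\frac{-1}{q+1}$.

(iii) By (ii) and Lemma~\ref{lem:integral}, the measure $(q+1)\mu_\alpha$ is integral.
It has total mass zero, so $[\alpha]^{q+1}$ is the class of a character $\chi$ by Corollary~\ref{cor:vdp}(ii).
Coboundaries are trivial on the centre, so $\chi(\pi)=\alpha(\pi)^{q+1}=1=\hdet(\pi)^{-1}$.
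On $G_0$ we have $\chi=\hdet^{-1}$ by (i), Lemma~\ref{lem:det} and Corollary~\ref{cor:vdp}(i).
Therefore $\chi=\hdet^{-1}$.
\end{proof}

\begin{definition}\label{def:L}
Let $\CL$ be the $G^{(2)}$-equivariant line bundle with cocycle $\alpha$.
By \eqref{eq:j} and Proposition~\ref{prop:alpha}(i), the class of $\CL\otimes\CO(1)$ in $\Pic^{G_0}(\Omega)$ is $\Phi(1,0)$.
For $\lambda\in\BZ_p$ we put $[\CL\otimes\CO(1)]^{\otimes\lambda}=\Phi(\lambda,0)$.
\end{definition}

\subsection{A Congruence from the Diagonal Torus}

The next argument imitates the familiar way of reading off the tame symbol from a commutator of diagonal elements in a metaplectic group.

\begin{proposition}\label{prop:tame}
Suppose that $H\supset G^0$.
Let $c\in Z^1(H,A)$ and $\mu\in M(P,\BQ)$ satisfy $\dv c=\partial\mu$.
Then $(q+1)\,\mu(\CO_F)\in\BZ$.
If $H=G$, then $\mu(\CO_F)\in\BZ$.
\end{proposition}
\begin{proof}
If $H=G$, put $r=1$ and $t=\diag(1,\pi)$.
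Otherwise put $r=2$ and $t=\diag(\pi^{-1},\pi)$.
Let $\sigma=\diag(1,\zeta)$, where $\zeta\in F^\times$ has order $q-1$.
Then $t,\sigma\in H$, with $t^{-1}z=\pi^rz$ and $\sigma^{-1}z=\zeta z$.
Fix $a\in\BQ$ congruent to $\mu(\CO_F)$ modulo $\BZ$.
We have to show that $\frac{q^r-1}{q-1}\,a\in\BZ$.

Partition $P$ into $P\setminus\CO_F$ and the $q^r$ discs $x+\pi^r\CO_F$ contained in $\CO_F$.
These discs are $H$-translates of $\CO_F$, and $\mu$ is $H$-invariant modulo $\BZ$.
So their measures are congruent to $a$.
Multiplying $c$ by the coboundary of $(z-x)^{m}$ adds $m(\delta_x-\delta_\infty)$ to $\mu$.
We may therefore assume that each of the $q^r$ discs has measure exactly $a$.

Put $f=c(t)$ and $h=c(\sigma)$.
Then
\[
(\dv f)(\CO_F)=\mu(\pi^r\CO_F)-\mu(\CO_F)=(1-q^r)\,a,
\]
and in particular this number is an integer.
The measure $\dv h=\sigma\mu-\mu$ vanishes on every member of our partition, because $\sigma$ permutes the discs and preserves $P\setminus\CO_F$.
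Since $t$ and $\sigma$ commute, the cocycle identity gives $h\cdot\sigma f=f\cdot th$, that is,
\begin{equation}\label{eq:commute}
\frac{f(\zeta z)}{f(z)}=\frac{h(\pi^rz)}{h(z)}.
\end{equation}

Choose $z\in C$ with $1<|z|<|\pi|^{-1}$.
We apply Corollary~\ref{cor:eval} to both sides of \eqref{eq:commute}.
For the left hand side, we have $\frac{\zeta z-x}{z-x}\sim\zeta$ for $x\in\CO_F$, and $\frac{\zeta z-x}{z-x}\sim1$ for $x\notin\CO_F$.
Hence $f(\zeta z)/f(z)\sim\zeta^{(1-q^r)a}$.

For the right hand side, we again have $\frac{\pi^rz-x}{z-x}\sim1$ for $x\notin\CO_F$.
Since $|z|\notin|F|$, both $|\pi^rz-x|$ and $|z-x|$ are greater than $|\pi|^r$ for all $x\in F$.
So the class of $\frac{\pi^rz-x}{z-x}$ modulo principal units is constant on each of the discs.
Hence $h(\pi^rz)/h(z)\sim1$.

We conclude that $\zeta^{(1-q^r)a}=1$, so $q-1$ divides $(q^r-1)a$.
\end{proof}

\subsection{The Classification}

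\begin{proof}[Proof of Theorem~\ref{thm:A}]
We identify $\Pic^H(\Omega)$ with $H^1(H,A)$ by Lemma~\ref{lem:pic}, and take $\CL$ from Definition~\ref{def:L}.
Proposition~\ref{prop:alpha}(iii) gives the relation $[\CL]^{\otimes q+1}=[\CO_{\hdet^{-1}}]$ and shows that the four maps are well defined.
The map in (iv) is $(\lambda,k,\psi)\mapsto\Phi(\lambda,-k)\,\psi$, which is an isomorphism by Theorem~\ref{thm:G0}.
Now let $H\supset G^0$.

\emph{Surjectivity.}
Let $c\in Z^1(H,A)$.
By Proposition~\ref{prop:primitive} we have $\dv c=\partial\mu$ with $\mu\in M(P,\BQ)$.
If $H=G$, then $\mu(\CO_F)\in\BZ$ by Proposition~\ref{prop:tame}.
Otherwise $\mu(\CO_F)\in\frac1{q+1}\BZ$, and by Proposition~\ref{prop:alpha}(ii) we achieve $\mu(\CO_F)\in\BZ$ after multiplying $c$ by a power of $\alpha$.
Then $\mu$ is integral by Lemma~\ref{lem:integral}.
By Corollary~\ref{cor:vdp}(ii), $[c]$ is a power of $[j]$ times a character of $H$.

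Every character of $H$ is of the form $\chi\circ\det$ for a character $\chi$ of $\det(H)$, which is obtained by restricting to the matrices $\diag(x,1)$.
This settles (i).
In the other two cases, $\det(H)$ is the product of the group of $(q-1)$-st roots of unity with $\pi^{2\BZ}\times\CO_F^\pu$, respectively with $\CO_F^\pu$.
The characters of the first factor contribute the powers of $\hdet=[\alpha]^{-(q+1)}$.
The characters of the second factor are those listed in (ii) and, by Lemma~\ref{lem:char}, in (iii).

\emph{Injectivity.}
In (ii) and (iii), the image of $(n,k,\chi)$ restricts on $G_0$ to
\[
\Phi(n,n-k)\cdot(\chi\circ\langle\det\rangle),
\]
and the last factor takes values in $\CO_K^\pu$.
If the image is trivial, Theorem~\ref{thm:G0} gives $n=0$ and $k=0$.
In (i), restricting the image of $(n,\chi)$ to $G_0$ and applying $D$ gives $(n,n)$, so again $n=0$ if the image is trivial.
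In all three cases Corollary~\ref{cor:vdp}(i) then shows that $\chi=1$.
\end{proof}

\appendix

\section{The Topological and Condensed Statements}\label{app}

Let $E_H$ be the source of the isomorphism for $H$ in Theorem~\ref{thm:A}, and let $\eta\colon Z^1(H,A)\to E_H$ be the resulting surjection with kernel $B^1(H,A)$.
The groups $\BZ$ and $\BZ/N\BZ$ are discrete, and $\BZ_p$ has its usual topology.
Spaces $\Map(\cdot,\cdot)$ of continuous maps, and their subspaces of cocycles and characters, carry the compact-open topology.
An underline denotes the associated condensed object, and condensed cohomology is defined by $\ul{H}^1(H,A)=\ul{\Ext}^1_{\BZ[\ul H]}(\BZ,\ul A)$.

\begin{theorem}\label{thm:top}
The map $\eta$ induces an isomorphism $H^1(H,A)\cong E_H$ of topological groups and an isomorphism $\ul{H}^1(H,A)\cong\ul{E_H}$ of condensed abelian groups.
\end{theorem}
\begin{proof}
The groups $A$ and $M_0(Y,\BZ)$ are separable and complete, and have countable bases of open subgroups at the identity.
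As $H$ is locally compact and second countable, the same is true of the groups of cocycles and characters below, and of $E_H$.
In particular they are Polish.
We use the open mapping theorem: a continuous surjective homomorphism of Polish groups is open \cite[Thm.\ 1.2.6]{BK}.

There are a Polish group $E'$ and a continuous homomorphism $\iota\colon E'\to Z^1(H,A)$ such that $\eta\iota$ is continuous and surjective.
For $H\supset G^0$, obtain $E'$ from $E_H$ by replacing $\BZ/N\BZ$, if present, with $\BZ$, and define $\iota$ using the cocycles $j$ and $\alpha$.
For $H=G_0$, take
\[
E'=Z^1(G_0,M_0(Y,\BZ))\oplus\Hom(G_0,\CO_K^\pu),\qquad\iota(c,\psi)=(\Pi\circ c)\,\psi.
\]
Here $\eta\iota$ is continuous because $c\mapsto\deg_Y[c]$ is.
Indeed, the cocycles with $c(g)(B)=0$ for all $g\in G_0$ and $B\in Y_n$ form an open subgroup, and $d_n$ vanishes on it by the formula in the proof of Lemma~\ref{lem:average}.

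The homomorphism $E'\oplus A\to Z^1(H,A)$, $(x,f)\mapsto\iota(x)\,\partial f$, is continuous and surjective, hence open.
Its composite with $\eta$ is continuous, so $\eta$ is continuous, and therefore open.
This proves the first claim.
It also shows that $B^1(H,A)$ is closed, so that $\partial\colon A\to B^1(H,A)$ is open as well.

Both $\eta$ and this map $\partial$ have continuous sections as maps of spaces.
To see this, write either of them as $\rho\colon M\to M'$, and take a decreasing basis $(M_n)$ of open subgroups of $M$.
Choose compatible sections of the maps $M/M_n\to M'/\rho(M_n)$ inductively, and pass to the limit.
Consequently the sequence of condensed abelian groups
\[
\ul A\overset{\partial}{\lra}\ul{Z^1(H,A)}\overset{\eta}{\lra}\ul{E_H}\lra0
\]
is exact.

Finally, let $J\subset\BZ[\ul H]$ be the augmentation ideal.
Then $\ul{H}^1(H,A)$ is the cokernel of $\ul A\to\ul{\Hom}_{\BZ[\ul H]}(J,\ul A)$.
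The presentation of $J$ given by the bar resolution identifies the target with the kernel of the differential $\ul{\Map(H,A)}\to\ul{\Map(H^2,A)}$.
This kernel is $\ul{Z^1(H,A)}$, and the second claim follows.
\end{proof}

\begin{remark}\label{rmk:unique}
By Theorem~\ref{thm:top}, the group $\Pic^{G_0}(\Omega)$ is Hausdorff, and the powers in Definition~\ref{def:L} depend continuously on $\lambda$.
They are thus determined by the integral powers.

Moreover, $[\CL]$ is the only class of order prime to $p$ in $\Pic^{G_0}(\Omega)$ whose product with $[\CO(1)]$ admits continuous $\BZ_p$-powers.
Indeed, the quotient of two such classes has order prime to $p$ and its $p^n$-th powers tend to $1$, so it is trivial.
Restriction from $G^0$ to $G_0$ is injective by Theorem~\ref{thm:A}.
Hence \eqref{eq:alpha} defines the same $G^0$-equivariant bundle as the one called $\CL$ in \cite{Lin}.
\end{remark}

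\end{document}
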